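# Steinberg convolution and Smith–Treumann localization: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar and Sobaje proved that the spherical and Iwahori–Whittaker versions of Smith–Treumann localization on the affine Grassmannian are related by convolution with the Steinberg sheaf. We give a direct proof. One side of their identity is an integral over an affine space $U$, and the other is the same integral over the fixed locus $U^\varpi$. The two agree in the Smith category because free orbits contribute perfect complexes. The argument applies to all equivariant complexes and all primes.

## 1. Statements

### 1.1. Notation

We use the setting and the étale sheaf conventions of [AS]. Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$ of characteristic $p$, with dominant weights $\mathbf X^+$. Let $H$ be its dual group over an algebraically closed field $\mathbb F$ of characteristic $\ell\ne 0,p$. Fix a weight $\varsigma$ with $\langle\varsigma,\alpha\rangle=1$ for every simple root $\alpha$ of $H$, and put
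$$d_\lambda=\sum_{\alpha>0}\langle\lambda,\alpha\rangle,\qquad d=(p-1)d_\varsigma .$$
Write $V(\lambda)$ and $T(\lambda)$ for the Weyl and indecomposable tilting modules. The Steinberg module is $\mathrm{St}=V((p-1)\varsigma)=T((p-1)\varsigma)$ [Ja, II.3.18–19].

**Loop groups.** Let $LH=H(\mathbb F((z)))$, $K=H(\mathbb F[[z]])$, $\mathrm{Gr}=LH/K$, $L_\mu=z^\mu K$ and $\mathrm{Gr}_\lambda=KL_\lambda$. The group $\mathbb G_m$ acts by loop rotation $r_t:z\mapsto tz$. Put $\hat K=\mathbb G_m\ltimes K$. We write $D_A(X)$ for the bounded constructible $A$-equivariant derived category, and $\mathcal S(V)\in D_{\hat K}(\mathrm{Gr})$ for the Satake sheaf of a $G$-module $V$ [MV].

Let $I\subset K$ be the preimage of the positive maximal unipotent subgroup of $H$. Let $\mathcal L$ be the pullback of the Artin–Schreier sheaf along the Whittaker character $I\to\mathbb G_a$, which is invariant under rotation. For strictly dominant $\mu$, the sheaf $\mathcal L$ descends to the orbit $IL_\mu$. Its extension by zero, placed in degree $0$, is $\Delta_\mu\in D_{\mathbb G_m}(\mathrm{Gr})$.

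**Fixed points.** Let $\varpi\subset\mathbb G_m$ be the group of $p$-th roots of unity, and let $i:\mathrm{Gr}^\varpi\hookrightarrow\mathrm{Gr}$ be the inclusion. Replacing $z$ by $z^p$ gives $L_pH$, $K_p$, $I_p$ and $\mathrm{Gr}_p$. Put $\hat K_p=\mathbb G_m\ltimes K_p\subset\hat K$.

Let $\Delta'$ be the analogue of $\Delta_\varsigma$ on $\mathrm{Gr}_p$. It is extended by zero from the $I_p$-orbit of $z^{p\varsigma}K_p$. Since $L_pH$ acts on $\mathrm{Gr}^\varpi$, the convolution $\Delta'\star M$ is defined for $M\in D_{\hat K_p}(\mathrm{Gr}^\varpi)$.

The *twisted* action of $\mathbb G_m$ is the action through
$$\tau:\mathbb G_m\to\hat K_p,\qquad \tau(t)=(t,\varsigma(t)^p).$$
On $\varpi$ it agrees with rotation. We write $D_\tau$ for the corresponding equivariant categories and $\mathrm{For}$ for restriction of equivariance along $\tau$.

**Smith categories.** On a $\mathbb G_m$-variety with trivial $\varpi$-action, an equivariant complex is *perfect* if its stalks are perfect complexes of $\Bbbk[\varpi]$-modules. The Smith category is the Verdier quotient by perfect complexes, with quotient functor $Q$. For $\mathrm{Gr}^\varpi$ with the untwisted and twisted actions, we denote it by $\mathrm{Sm}$ and $\mathrm{Sm}_\tau$. In both cases $\mathrm{Psm}=Q\circ i^*$.

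A generator $c\in \mathsf H^2_{\mathbb G_m}(\mathrm{pt})$ induces $\mathrm{id}\cong[2]$ on every Smith category, and by [RW2, §3],
$$\mathrm{Hom}^\bullet_{\mathrm{Sm}(\mathrm{pt})}(\Bbbk,\Bbbk)=\Bbbk[c,c^{-1}].\tag{S}$$

### 1.2. The known result

Localization was introduced by Treumann [Tr]. It was applied to spherical sheaves by Leslie–Lonergan [LL] and to Iwahori–Whittaker sheaves by Riche–Williamson [RW2].

Achar and Sobaje compare the two versions using a functor $\Phi$. It goes from the full subcategory of spherical parity objects in $\mathrm{Sm}_\tau$ to that of Iwahori–Whittaker parity objects in $\mathrm{Sm}$. They define it by requiring a natural isomorphism
$$\Phi(Q\,\mathrm{For}\,E)\cong Q(\Delta'\star E)\qquad\text{for parity complexes }E\in D_{\hat K_p}(\mathrm{Gr}^\varpi).\tag{$\dagger$}$$
This is the only property of $\Phi$ that we use. Let $\mathcal E_\lambda$ be the normalized indecomposable parity sheaf on $\overline{\mathrm{Gr}_\lambda}$.

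**Main Theorem** ([AS, Theorems 1.1 and 7.5]). *Let $p$ be good for $G$. For parity complexes $F\in D_{\hat K}(\mathrm{Gr})$ there is a natural isomorphism*
$$\mathrm{Psm}(\Delta_\varsigma\star\mathcal E_{(p-1)\varsigma}\star F)\cong\Phi(\mathrm{Psm}\,\mathrm{For}\,F)[d].$$

Two points about this statement need comment.

* The shift $[d]$ is suppressed in [AS, Theorem 7.5]. It has no effect when $d$ is even, in particular for all odd $p$. When $d$ is odd it is necessary: take $F$ to be the unit object and compare stalks at $L_{p\varsigma}$ using (S).
* In [AS], $\Phi$ is constructed under the standing assumption that $p$ is not a torsion prime for $H$, so that $\mathsf H^\bullet_H(\mathrm{pt})$ is even. We make that assumption whenever we refer to their $\Phi$. A good prime can be a torsion prime, as for $H=\mathrm{PGL}_p$. For such primes we prove the theorem with the functor $\mathrm{Av}$ below, which satisfies $(\dagger)$, in the role of $\Phi$.

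The proof in [AS] is the only one I know; I have not been able to search the later literature. It first exhibits one side as a direct summand of the other, using lifting results for Smith parity objects (§§7.1 and A.9). It then shows that the complement vanishes by a calculation in spherical and antispherical Hecke modules (§§2, 3 and 6).

### 1.3. What is new

**Theorem A.** *For every prime $p$ there is an explicit triangulated functor $\mathrm{Av}:\mathrm{Sm}_\tau\to\mathrm{Sm}$ with natural isomorphisms*
$$\mathrm{Av}(Q\,\mathrm{For}\,M)\cong Q(\Delta'\star M)\tag{1}$$
*for all $M\in D_{\hat K_p}(\mathrm{Gr}^\varpi)$, and*
$$\mathrm{Psm}(\Delta_\varsigma\star\mathcal S(\mathrm{St})\star F)\cong\mathrm{Av}(\mathrm{Psm}\,\mathrm{For}\,F)[d]\tag{2}$$
*for all $F\in D_{\hat K}(\mathrm{Gr})$.*

The proof occupies §§2–3. It uses no parity theory, cleanness, lifting results, Hecke algebras or Grothendieck groups.

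Formula (1) says that $\mathrm{Av}$ has the property defining $\Phi$, so (2) gives the Main Theorem. To avoid relying even on the uniqueness assertion in the definition of $\Phi$, we verify what is needed of it in §4. In §5 we recover the formula of [AS] for Steinberg quotients. No result of [AS] is used.

### 1.4. Inputs and credit

Besides the standard sheaf formalism, Theorem A uses two published facts.

**(F1) Coordinates on a Schubert cell** (see [NP, §2]). Fix an order on the positive roots and root homomorphisms $x_\alpha$. For dominant $\mu$, the products
$$\prod_{\alpha>0}\ \prod_{0\le n<\langle\mu,\alpha\rangle}x_\alpha(b_{\alpha,n}z^n)$$
form an affine space $U_\mu\subset I$ with coordinates $b_{\alpha,n}$. The map $u\mapsto uL_\mu$ is an isomorphism $U_\mu\to IL_\mu$.

**(F2) Weyl modules in the Iwahori–Whittaker model** [BGMRR, Theorem 3.9 and its proof]. For $\lambda\in\mathbf X^+$,
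$$\Delta_\varsigma\star\mathcal S(V(\lambda))\cong\Delta_{\lambda+\varsigma}[d_\lambda].$$
Both sides are perverse after shifting by $d_\varsigma$. Since $\mathbb G_m$ is connected, the isomorphism is automatically $\mathbb G_m$-equivariant.

Goodness of $p$ enters the Main Theorem only through a third fact.

**(F3)** ([MR, Corollary 1.6], with [JMW2].) If $p$ is good, then $\mathcal E_\lambda\cong\mathcal S(T(\lambda))$.

Facts (F2) and (F3) are also inputs to [AS], and neither concerns localization. The twist $\tau$ and the application of (F2) to $\mathrm{St}$ are ideas from [AS]. The compatibility of localization with direct images is due to Treumann [Tr]; see [RW2] and [Fe] for étale versions. We prove it below by the classical argument of [DL, §3]. Viewing convolution with a standard sheaf as translation followed by averaging is also a familiar device. The new step is to apply Treumann's principle to the particular map $a$ of §3.

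## 2. Localization commutes with integration

**Lemma 1.** *Let $f:X\to Y$ be a $\mathbb G_m$-equivariant map of quasi-projective varieties, and let $f^\varpi:X^\varpi\to Y^\varpi$ be its restriction.*

*(a) The functor $f^\varpi_!$ preserves perfect complexes.*

*(b) For $F\in D_{\mathbb G_m}(X)$, the natural restriction map $(f_!F)|_{Y^\varpi}\to f^\varpi_!(F|_{X^\varpi})$ has perfect cone.*

*Proof.* The ring $\Lambda=\Bbbk[\varpi]$ is local Artinian. By minimal free resolutions, a complex $C$ of $\Lambda$-modules with finite-dimensional total cohomology is perfect if and only if $\Bbbk\otimes^L_\Lambda C$ is bounded. In that case $\Bbbk\otimes^L_\Lambda C$ lies in the same interval of degrees as the cohomology of $C$, because the differential kills the socle of the lowest term of the resolution.

We first prove the following claim.

> If $B$ is a $\varpi$-equivariant bounded constructible complex on a quasi-projective $\varpi$-variety $Z$, and its stalks at fixed points are perfect, then $R\Gamma_c(Z,B)$ is perfect.

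Let $\pi:Z\to Z/\varpi$ be the quotient map. The stalk of $\pi_*B$ at $\pi(x)$ is $B_x$ if $x$ is fixed, and $\Lambda\otimes_\Bbbk B_x$ otherwise. All these stalks are perfect, so $\Bbbk\otimes^L_\Lambda\pi_*B$ is bounded. By the projection formula,
$$\Bbbk\otimes^L_\Lambda R\Gamma_c(Z,B)\cong R\Gamma_c(Z/\varpi,\ \Bbbk\otimes^L_\Lambda\pi_*B)$$
is bounded too. This proves the claim.

Part (a) follows by base change and the claim applied to the fibres of $f^\varpi$.

For (b), let $j$ be the inclusion of $X\smallsetminus X^\varpi$. The cone is $(f_!j_!j^*F)|_{Y^\varpi}[1]$. Its stalk at $y$ is $R\Gamma_c(f^{-1}(y)\smallsetminus X^\varpi,F)[1]$. This variety has no fixed points, so the claim applies. ∎

Every complex on $\mathrm{Gr}$ is supported on a projective $\hat K$-stable subvariety, so the lemma applies to the ind-varieties below.

## 3. Proof of Theorem A

Put $U=U_{p\varsigma}$, and write $\mathcal L$ also for its restrictions to $U$ and $U^\varpi$. Define
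$$a:U\times\mathrm{Gr}\to\mathrm{Gr},\qquad a(u,x)=u\,z^{p\varsigma}x .$$
Let $\mathbb G_m$ act on the source by $t(u,x)=(r_t(u),\tau(t)x)$ and on the target by rotation. The map $a$ is equivariant, because
$$r_t(z^{p\varsigma})=z^{p\varsigma}\varsigma(t)^p.\tag{3}$$
On fixed points it restricts to $a^\varpi:U^\varpi\times\mathrm{Gr}^\varpi\to\mathrm{Gr}^\varpi$.

Rotation multiplies the coordinate $b_{\alpha,n}$ by $t^n$. Hence $U^\varpi$ is defined by $b_{\alpha,n}=0$ for $p\nmid n$, and it consists of the products
$$\prod_{\alpha>0}\ \prod_{0\le m<\langle\varsigma,\alpha\rangle}x_\alpha\big(b_{\alpha,pm}(z^p)^m\big).\tag{4}$$
Thus **$U^\varpi$ is exactly the space $U_\varsigma$ formed in the variable $z^p$.**

**Lemma 2.** *For $F\in D_{\hat K}(\mathrm{Gr})$ and $M\in D_{\hat K_p}(\mathrm{Gr}^\varpi)$ there are natural isomorphisms of $\mathbb G_m$-equivariant complexes*
$$\Delta_{p\varsigma}\star F\cong a_!(\mathcal L\boxtimes\mathrm{For}\,F),\qquad \Delta'\star M\cong a^\varpi_!(\mathcal L\boxtimes\mathrm{For}\,M).$$

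*Proof.* Recall the convolution diagram
$$\mathrm{Gr}\times\mathrm{Gr}\xleftarrow{\ \mathrm{pr}\ }LH\times\mathrm{Gr}\xrightarrow{\ q\ }LH\times^K\mathrm{Gr}\xrightarrow{\ m\ }\mathrm{Gr}.$$
The group $\hat K$ acts on $LH\times\mathrm{Gr}$ by diagonal rotation and by $k(g,x)=(gk^{-1},kx)$. By definition $\Delta_{p\varsigma}\star F=m_!P$, where $P$ is the $\mathbb G_m$-equivariant complex with a $\hat K$-equivariant isomorphism $q^*P\cong\mathrm{pr}^*(\Delta_{p\varsigma}\boxtimes F)$.

Define $s:U\times\mathrm{Gr}\to LH\times\mathrm{Gr}$ by $s(u,x)=(uz^{p\varsigma},x)$. By (3),
$$\tau(t)\,s(u,x)=\big(r_t(u)z^{p\varsigma}\varsigma(t)^p\varsigma(t)^{-p},\ \tau(t)x\big)=s\big(t(u,x)\big).$$
So $s$ is equivariant along $\tau$. Pulling back by $s$ gives a $\mathbb G_m$-equivariant isomorphism $(qs)^*P\cong\mathcal L\boxtimes\mathrm{For}\,F$.

By (F1), $uL_{p\varsigma}\mapsto uz^{p\varsigma}$ is a section of the $K$-torsor $LH\to\mathrm{Gr}$ over $IL_{p\varsigma}$. Therefore $qs$ is an isomorphism onto the locally closed part of $LH\times^K\mathrm{Gr}$ lying over that orbit. The stalks of $P$ vanish elsewhere, so
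$$P\cong(qs)_!(\mathcal L\boxtimes\mathrm{For}\,F).$$
Applying $m_!$ and using $mqs=a$ gives the first isomorphism.

For the second, repeat the argument with $L_pH$, $K_p$ and $U^\varpi$ in place of $LH$, $K$ and $U$, and with $\mathrm{Gr}^\varpi$ as the second factor. By (4) and (F1), $U^\varpi$ maps isomorphically onto the orbit carrying $\Delta'$, as required. ∎

*Proof of Theorem A.* If $N\in D_\tau(\mathrm{Gr}^\varpi)$ is perfect, then so is $\mathcal L\boxtimes N$, which has the same stalks. By Lemma 1(a), the formula
$$\mathrm{Av}(QN)=Q\,a^\varpi_!(\mathcal L\boxtimes N)$$
therefore defines a triangulated functor $\mathrm{Sm}_\tau\to\mathrm{Sm}$. The second isomorphism of Lemma 2 gives (1).

For (2), we have isomorphisms, each natural in $F$:
$$\begin{aligned}
\mathrm{Psm}(\Delta_\varsigma\star\mathcal S(\mathrm{St})\star F)[-d]
&\cong\mathrm{Psm}(\Delta_{p\varsigma}\star F)&&\text{by (F2)}\\
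&\cong Q\,i^*a_!(\mathcal L\boxtimes\mathrm{For}\,F)&&\text{by Lemma 2}\\
&\cong Q\,a^\varpi_!(\mathcal L\boxtimes i^*\mathrm{For}\,F)&&\text{by Lemma 1(b)}\\
&=\mathrm{Av}(\mathrm{Psm}\,\mathrm{For}\,F).&&\qquad\blacksquare
\end{aligned}$$

## 4. The Main Theorem

For good $p$, (F3) gives $\mathcal E_{(p-1)\varsigma}\cong\mathcal S(\mathrm{St})$. So Theorem A proves the Main Theorem with the functor $\mathrm{Av}$, which satisfies $(\dagger)$. It remains only to confirm that the choice of a functor satisfying $(\dagger)$ does not matter.

**Proposition 3.** *Suppose that $p$ is not a torsion prime for $H$ and that $\Phi$ satisfies $(\dagger)$. Then $\Phi(\mathrm{Psm}\,\mathrm{For}\,F)\cong\mathrm{Av}(\mathrm{Psm}\,\mathrm{For}\,F)$, naturally in parity complexes $F\in D_{\hat K}(\mathrm{Gr})$.*

The proof is the usual induction on strata from [JMW1, §2]. It uses the following standard background.

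* The components of $\mathrm{Gr}^\varpi$ are components of partial affine flag varieties of $L_pH$, and the $K_p$-orbits are the sets $\mathrm{Gr}_\lambda^\varpi$ [RW2, §4]. These orbits are smooth, are paved by affine spaces, and have connected stabilizers. The shifted constant sheaf on $\mathrm{Gr}_\lambda^\varpi$ extends to an indecomposable parity complex $\mathcal E^\varpi_\lambda\in D_{\hat K_p}(\mathrm{Gr}^\varpi)$ supported on its closure [JMW1, §4.1].
* For an inclusion $i$ of $\varpi$-fixed points, $Qi^!\cong Qi^*$. Moreover, $*$-direct images between fixed loci preserve perfect complexes [RW2, Lemmas 3.5 and 3.6]. Hence the adjunctions $(f^*,f_*)$ and the open–closed gluing formalism descend to Smith categories.

*Proof.* Put $R=Q\circ\mathrm{For}$. In either $D_{\hat K_p}$ or $\mathrm{Sm}_\tau$, call an object $*$-even if its $*$-restriction to each $K_p$-orbit is a finite sum of even shifts of the constant sheaf. Define $!$-even similarly.

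Regard $c$ as a $\hat K_p$-equivariant class through the projection $\hat K_p\to\mathbb G_m$. Since $\tau$ is a section of this projection, $\mathrm{For}(c)=c$. Call a morphism $RE\to RE'$ a *fraction* if it equals $R(f)R(c^n)^{-1}$ for some $n\ge0$ and some $f:E[-2n]\to E'$.

*Step 1: for parity complexes $E,E'$, every morphism $RE\to RE'$ is a fraction.*

Let $O$ be an orbit. Both $\mathsf H^\bullet(O)$ and $\mathsf H^\bullet_{\hat K_p}(\mathrm{pt})$ are even. So the direct image of $\Bbbk_O$ in $D_{\hat K_p}(\mathrm{pt})$ is a sum of even shifts of $\Bbbk$. By adjunction and (S), $\Bbbk_O$ has no odd self-extensions in either category, and all its Smith endomorphisms are fractions.

Now let $Z$ be a closed finite union of orbits. Let $j:O\hookrightarrow Z$ be an open orbit, and let $k$ be the inclusion of its complement. Let $M$ be $*$-even and $N$ be $!$-even on $Z$, in either category. Induction on the number of orbits gives $\mathrm{Hom}(M,N[n])=0$ for odd $n$, and an exact sequence
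$$0\to\mathrm{Hom}(k^*M,k^!N)\to\mathrm{Hom}(M,N)\to\mathrm{Hom}(j^*M,j^*N)\to0.\tag{5}$$
Compare these sequences in the two categories. The same induction shows that
$$\varinjlim_n\mathrm{Hom}(E[-2n],E')\to\mathrm{Hom}(RE,RE')$$
is onto whenever $E$ is $*$-even and $E'$ is $!$-even. Decomposing parity complexes into even and odd parts proves Step 1.

*Step 2: $\mathrm{Psm}\,\mathrm{For}\,F$ is a retract of $RE$ for some parity complex $E$.*

We claim that every Smith morphism $f:M\to N$, with $M$ and $N$ as in (5), factors through some such $RE$. Choose a sum $E_0$ of shifts of the parity extension of $\Bbbk_O$ such that $E_0$ is even and $j^*RE_0\cong j^*M$. By (5), there are maps
$$M\xrightarrow{g}RE_0\xrightarrow{h}N\qquad\text{with } j^*(hg)=j^*f.$$
By (5) again, $f-hg$ comes from a morphism $k^*M\to k^!N$. By induction, that morphism factors through some $RE_1$. Then $f$ factors through $R(E_0\oplus E_1)$, proving the claim.

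We may assume that $F$ is even. Then $\mathrm{Psm}\,\mathrm{For}\,F$ is both $*$-even and $!$-even, because $Qi^*\cong Qi^!$. Apply the claim to its identity morphism.

*Step 3: comparison of the functors.*

By $(\dagger)$ and (1), there are isomorphisms $\eta_E:\Phi(RE)\to\mathrm{Av}(RE)$, natural in parity complexes $E$. They commute with fractions, and hence with all morphisms $RE\to RE'$ by Step 1.

For a retract $M\xrightarrow{\iota}RE\xrightarrow{\pi}M$, put $\eta_M=\mathrm{Av}(\pi)\,\eta_E\,\Phi(\iota)$. This is natural in $M$, with inverse $\Phi(\pi)\,\eta_E^{-1}\,\mathrm{Av}(\iota)$. Step 2 now gives the proposition. ∎

This completes the proof of the Main Theorem.

## 5. Application: Steinberg quotients

The principal application in [AS] can now also be obtained without a Hecke algebra calculation. We follow the outline in their introduction. Let $s(\mu)$ be the Weyl orbit sum and let $\chi(\mu)=\mathrm{ch}\,V(\mu)$. We keep the standing assumption under which $\mathcal E^\varpi_\lambda$ is defined.

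**Corollary** ([AS, Theorem 1.2]). *If $p$ is good, then for $\lambda\in\mathbf X^+$,*
$$\frac{\mathrm{ch}\,T(\lambda+(p-1)\varsigma)}{\mathrm{ch}\,\mathrm{St}}=\sum_{\mu\in\mathbf X^+}\dim\mathsf H^\bullet\big((\mathcal E^\varpi_\lambda)_{L_\mu}\big)\,s(\mu).$$

We use the same three further published results as [AS].

* **(G1)** The stalk of $\mathcal E_\lambda$ at $L_\mu$ has total dimension $\dim T(\lambda)_\mu$ ([JMW2, Corollary 4.1], with (F3)).
* **(G2)** Convolution with $\Delta_\varsigma$ takes indecomposable spherical parity complexes on the affine flag variety to indecomposable Iwahori–Whittaker parity complexes [RW1, Lemma 4.5 and Proposition 4.6]. The same then holds on partial affine flag varieties. Indeed, pullback to the full one commutes with convolution, kills no nonzero object, and preserves indecomposability of parity complexes [ACR, Lemma A.5].
* **(G3)** If $N$ is an indecomposable Iwahori–Whittaker parity complex on $\mathrm{Gr}^\varpi$, then $\sum_{\mu\in\mathbf X^+}\dim\mathsf H^\bullet(N_{L_{\mu+\varsigma}})\,\chi(\mu)$ is the character of an indecomposable tilting module [RW2, §§7–8].

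*Proof.* The Euler characteristic of $C\in D_{\mathbb G_m}(\mathrm{pt})$ equals
$$\dim\mathrm{Hom}(\Bbbk,QC)-\dim\mathrm{Hom}(\Bbbk,QC[1]).$$
Indeed, both quantities are additive in triangles, and they agree on $\Bbbk$ by (S). So the Euler characteristic $e_\mu(M)$ of the stalk of a complex $M$ at $L_\mu$ depends only on the image of $M$ in the Smith category. Put
$$\mathrm{ch}^{\rm sph}M=\sum_{\mu\in\mathbf X^+}e_\mu(M)s(\mu),\qquad \mathrm{ch}^{\rm IW}M=\sum_{\mu\in\mathbf X^+}e_{\mu+\varsigma}(M)\chi(\mu).$$
We claim that for all $M\in D_{\hat K_p}(\mathrm{Gr}^\varpi)$,
$$\mathrm{ch}^{\rm IW}(\Delta'\star M)=\mathrm{ch}\,\mathrm{St}\cdot\mathrm{ch}^{\rm sph}M.\tag{6}$$

Both sides are additive in triangles. The objects $i^*\mathcal E_\nu[-d_\nu]$ span the Grothendieck group, since they are unitriangular with respect to the constant sheaves on orbits extended by zero. So we may take $M=i^*\mathcal E_\nu[-d_\nu]$.

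Then $\mathrm{ch}^{\rm sph}M=\mathrm{ch}\,T(\nu)$ by (G1). Theorem A and (F3) give
$$Q(\Delta'\star M)\cong\mathrm{Psm}\big(\Delta_\varsigma\star\mathcal S(\mathrm{St}\otimes T(\nu))\big)[-d-d_\nu].$$
By (F2), $\mathrm{ch}^{\rm IW}(\Delta_\varsigma\star\mathcal S(V(\mu)))=(-1)^{d_\mu}\chi(\mu)$. Every weight $\mu$ of $\mathrm{St}\otimes T(\nu)$ has $d_\mu\equiv d+d_\nu\pmod 2$. So the left side of (6) is $\mathrm{ch}(\mathrm{St}\otimes T(\nu))$, which proves (6).

Now take $M=\mathcal E_\lambda^\varpi$. By (G2) and (G3), the left side of (6) is $\pm\mathrm{ch}\,T(\nu)$ for some $\nu$. By parity, $\mathrm{ch}^{\rm sph}M$ is, up to sign, the sum in the corollary, whose highest term is $s(\lambda)$. Comparing highest terms shows that the signs agree and that $\nu=\lambda+(p-1)\varsigma$. ∎
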